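\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{statements}
\newtheorem{theorem}[statements]{Theorem}
\newtheorem{proposition}[statements]{Proposition}
\newtheorem{lemma}[statements]{Lemma}
\newtheorem{corollary}[statements]{Corollary}
\newtheorem{problem}[statements]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[statements]{Definition}
\newtheorem{example}[statements]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Weak Landau--Ginzburg models in higher dimensions]{Weak Landau--Ginzburg models for smooth Fano varieties of higher dimension}
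\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth Fano variety of Picard rank 1, dimension $N\ge 3$ and index at least $N-2$ has a Laurent polynomial mirror with a smooth Calabi--Yau compactification. The case $N=3$ is Przyjalkowski's theorem on the 17 families of threefolds. We prove the same for Fano complete intersections in arbitrary products of Grassmannians and complete flag varieties, and in the Mukai varieties of genera 7, 9 and 10. Our compactifications extend to smooth projective varieties over $\PP^1$ with a reduced anticanonical fiber over infinity.
\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry predicts that the rational curves on a Fano variety $X$ are counted by the periods of a pencil of Calabi--Yau varieties. In practice the pencil is first found on a torus, as the family of fibers of a Laurent polynomial. Following~\cite{Prz13}, a polynomial with the right period is called a \emph{very weak Landau--Ginzburg model}. It is called a \emph{weak} one if its fibers can be compactified so that the total space is smooth and has trivial canonical class. The main theorem of~\cite{Prz13} gives weak models for the 17 families of Fano threefolds of Picard rank~1.

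Very weak models are now known for large classes, such as complete intersections in Grassmannians~\cite{MR20,PS15} and weighted complete intersections~\cite{PS26}. Smooth compactifications are harder to find. They have been constructed for Fano threefolds~\cite{Prz17}, complete intersections in projective spaces~\cite{Prz13,Prz18}, del Pezzo surfaces and index one coverings of projective spaces~\cite{Prz22}, and several fourfolds in Grassmannians of planes~\cite{Ov26}. Crepant resolutions need not exist in high dimension, so they have to be built.

We call a compactification \emph{tame} if it is smooth and projective over $\PP^1$ and its fiber over infinity is a reduced anticanonical divisor with simple normal crossings (Definition~\ref{def:models}). Our first result carries the theorem of~\cite{Prz13} to all dimensions.

\begin{theorem}\label{thm:A}
Every smooth Fano variety of Picard rank $1$, dimension $N\ge3$ and index at least $N-2$ has a weak Landau--Ginzburg model. For $N\ge4$ it has a model with a tame compactification. So does every smooth Fano complete intersection in the spinor variety $OG(5,10)$, the Lagrangian Grassmannian $LG(3,6)$, or the adjoint fivefold $G_2/P$.
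\end{theorem}

The second result has no restriction on the Picard rank or the index.

\begin{theorem}\label{thm:B}
Let $\bG$ be a product of Grassmannians and of varieties $Fl(n)$ of complete flags. Let $X\subset\bG$ be a smooth complete intersection of hypersurfaces of classes $L_1,\dots,L_c$, $c\ge0$, such that $-K_{\bG}-\sum L_a$ is ample. Then the polynomial $f_X$ given by~\eqref{eq:f} is a toric Landau--Ginzburg model for $X$, and it has a tame compactification.
\end{theorem}

In particular, this gives the existence of weak models for Grassmannians and their complete intersections, which was asked for in~\cite[\S\S3.3, 3.4]{Prz13} and~\cite{PS15}.

Table~\ref{table} lists the families of Picard rank 1, dimension $N\ge4$ and index $d\ge N-2$ that are not covered by Theorem~\ref{thm:B}. The model for each of them is
\begin{equation}\label{eq:raise}
g^{(d)}=x_1+\dots+x_{d-1}+\frac{g}{x_1\cdots x_{d-1}}.
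\end{equation}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.7}
\begin{tabular}{||c|l|c|c||}
\hline
 & Description & $d$ & $g$\\ \hline\hline
1 & Sextic in $\PP(1^N,2,3)$ & $N-1$ & $\frac{(x+y+1)^6}{xy^2}$\\ \hline
2 & Quartic in $\PP(1^{N+1},2)$ & $N-1$ & $\frac{(x+y+1)^4}{xy}$\\ \hline
3 & Sextic in $\PP(1^{N+1},3)$ & $N-2$ & $\frac{(x+y+z+1)^6}{xyz}$\\ \hline
4 & Double $G(2,5)$ branched in a quadric & $4$ & $\frac{(x+1)(y+1)(x+y+1)(z+1)^2}{xyz}$\\ \hline
5 & Linear section of $OG(5,10)$ & $N-2$ & $\frac{(x+z+1)(x+y+z+1)(z+1)(y+z)}{xyz}$\\ \hline
6 & Linear section of $LG(3,6)$ & $N-2$ & $\frac{(x+y+z+1)(x+1)(y+1)(z+1)}{xyz}$\\ \hline
7 & Linear section of $G_2/P$ & $N-2$ & $\frac{(x+y+z)((x+1)(y+1)(z+1)-1)}{xyz}$\\ \hline
\end{tabular}
\medskip
\caption{Weak Landau--Ginzburg models $g^{(d)}$.}\label{table}
\end{table}

Section~\ref{sec:prelim} contains definitions. In Section~\ref{sec:methods} we give the general tools and compactify the polynomials~\eqref{eq:raise}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:products} and Theorem~\ref{thm:A} in Section~\ref{sec:rank1}. Section~\ref{sec:problems} lists what remains unproved.

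\section{Mirror Symmetry of variations of Hodge structures}\label{sec:prelim}

We work over $\CC$, and \emph{snc} means reduced with simple normal crossings. The constant term of a Laurent polynomial $f$ is denoted by $[f]$.

\subsection{Quantum periods}
For a smooth Fano variety $X$ put
\[
\kappa_\beta(X)=\langle\tau_{-K_X\cdot\beta-2}[\mathrm{pt}]\rangle_\beta,\qquad \kappa_0(X)=1,\qquad G_X(t)=\sum_\beta \kappa_\beta(X)\,t^{-K_X\cdot\beta}.
\]
The series $G_X$ is deformation invariant, and the numbers $\kappa_\beta$ are multiplicative in products. Let $X$ be a smooth complete intersection of base point free divisors $L_1,\dots,L_c$ in a Fano manifold $\bG$, and let $L_0=-K_{\bG}-\sum L_a$ be ample. The Quantum Lefschetz Theorem gives
\begin{equation}\label{eq:QL}
e^{\alpha t}G_X(t)=\sum_\beta \kappa_\beta(\bG)\prod_{a=1}^c(L_a\cdot\beta)!\;t^{L_0\cdot\beta},
\end{equation}
where $\alpha$ is the coefficient of $t$ on the right. For these facts see~\cite{CG07,CCGK16}.

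\subsection{Weak Landau--Ginzburg models}

\begin{definition}[{\cite{Prz13}, cf.~\cite{KKP17}}]\label{def:models}
A Laurent polynomial $f$ in $\dim X$ variables is a \emph{very weak Landau--Ginzburg model} for $X$ if $[e^{tf}]=e^{\alpha t}G_X(t)$ for some $\alpha\in\CC$. It is a \emph{weak} one if, in addition, it extends to a proper map to $\Aff^1$ from a smooth variety with trivial canonical class that contains the torus as a dense open subset. A weak model is \emph{toric} if $X$ degenerates to a toric variety whose fan polytope is the Newton polytope of $f$.

A \emph{tame compactification} of a function $f$ on a variety $U$ is a smooth projective compactification of $U$ on which $f$ becomes a morphism $w$ to $\PP^1$, and on which the fiber $w^{-1}(\infty)$ is an anticanonical snc divisor.
\end{definition}

A very weak model with a tame compactification is weak, as one sees by removing $w^{-1}(\infty)$. Some later papers say ``weak'' where we say ``very weak''.

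\section{Methods for constructing Calabi--Yau compactifications}\label{sec:methods}

\subsection{Pencils}
The last step of each construction below is the one used in~\cite{Prz17}.

\begin{lemma}\label{lem:pencil}
Let $Y$ be smooth and projective, let $D\sim-K_Y$ be an snc divisor, and let $\ddiv(w)=R-D$ with $R\ge0$. If $R+D$ is snc near $D$, then the function $w$ on $Y\setminus D$ has a tame compactification.
\end{lemma}

\begin{proof}
Blow up the intersection of $R$ with a component of $D$. The function $w$ has order $0$ along the exceptional divisor, and the strict transform of $D$ is anticanonical. So the assumptions are preserved, and the chosen component no longer meets $R$. Repeat this for each component.
\end{proof}

We check normal crossings as follows. Let $D$ be snc, and take functions vanishing at $p$ whose differentials are linearly independent in $\Omega^1(\log D)|_p$. Then these functions and the equations of the components of $D$ through $p$ are part of a coordinate system.

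\subsection{Toroidal modifications}
We use the following facts from~\cite{KKMS73}. A smooth projective variety $Z$ with an snc divisor $D$ has a cone complex $\Sigma$, with one orthant for each stratum. Call a subdivision \emph{projective} if it is obtained in several steps, each passing to the domains of linearity of a continuous function that is convex, rational and piecewise linear on every cone. A projective unimodular subdivision of $\Sigma$ gives a smooth projective variety $\tZ\to Z$ with an snc divisor $\tD$. One has $\tZ\setminus\tD=Z\setminus D$, the components of $\tD$ correspond to the rays, and $\Omega^1(\log\tD)$ is the pull-back of $\Omega^1(\log D)$.

The next lemma is a form of the chimney construction~\cite{HPPS21}.

\begin{lemma}\label{lem:chimney}
Let $\Sigma$ be a unimodular cone complex in which no two rays of one cone are identified. Let $\lambda\ge0$ be a function that is integral and linear on its cones. Then the complex $\{(\zeta,\xi)\mid 0\le\xi\le\lambda(\zeta)\}$ has a projective unimodular subdivision whose primitive ray generators project to primitive ray generators of $\Sigma$.
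\end{lemma}

\begin{proof}
Order the generators $\mathbf r_1,\mathbf r_2,\dots$ of $\Sigma$. For $\zeta=\sum s_j\mathbf r_j$ cut $[0,\lambda(\zeta)]$ into $\lambda(\mathbf r_1)$ segments of length $s_1$, followed by $\lambda(\mathbf r_2)$ segments of length $s_2$, and so on. The endpoints $b(\zeta)$ are integral and linear on cones. Subdivide by the function $\sum_b|\xi-b(\zeta)|$. The piece $b\le\xi\le b+s_j$ is the orthant with coordinates $\xi-b$, $b+s_j-\xi$ and $s_l$, $l\ne j$.
\end{proof}

\subsection{Raising the index}
The shape of~\eqref{eq:raise} comes from the Hori--Vafa models, see~\cite[\S3.2]{Prz13}. Expanding the exponential gives
\begin{equation}\label{eq:raiseperiod}
[e^{tg^{(d)}}]=\sum_m\frac{[g^m]}{(m!)^d}\,t^{dm}.
\end{equation}

\begin{definition}
A Laurent polynomial $g$ is \emph{admissible} if its torus has a smooth projective compactification $B$ with an snc divisor $P+\sum Q_l$ such that $P\sim-K_B$ and $\ddiv(g)=\sum e_lQ_l-P$, where $e_l\ge0$.
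\end{definition}

A product of admissible polynomials in separate variables is admissible.

\begin{proposition}\label{prop:raise}
If $g$ is admissible, then $g^{(d)}$ has a tame compactification for every $d\ge1$. The same holds for $g=(x+y+1)^6/xy^2$ and $d\ge2$.
\end{proposition}

\begin{proof}
Put $x_d=g/x_1\cdots x_{d-1}$, so that $g^{(d)}=x_1+\dots+x_d$. Let $\Sigma$ be the cone complex of $B$. Let $\nu_l$ and $\rho_j$ be its coordinates corresponding to the $Q_l$ and to the components of $P$. On $\Sigma\times\RR^{d-1}$ denote by $u_i$ the order of $x_i$, and put
\[
\sigma=\max(0,-u_1,\dots,-u_d).
\]
Note that $\sum u_i=\sum e_l\nu_l-\sum\rho_j$. The normalized closure of the graph of $(1:x_1:\dots:x_d)$ in $B\times\PP^d$ is toroidal, and its cones are the domains of linearity of $\sigma$.

Now regard $\sigma$ as an independent variable and put $\xi_i=u_i+\sigma$ for $i<d$. The graph of the function $\sigma$ is a union of faces of the complex
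\[
\sigma,\nu_l,\rho_j,\xi_i\ge0,\qquad \sum\rho_j+\sum\xi_i\le d\sigma+\sum e_l\nu_l .
\]
Start from the orthant with coordinates $\sigma,\nu_l$, and add the variables $\rho_j,\xi_i$ one by one using Lemma~\ref{lem:chimney}. Restricting to the graph, we get a projective unimodular subdivision with $\sigma+\sum\nu_l=1$ on each ray generator. Let $(Y,\tD)$ be the corresponding smooth projective pair. Write $\tD=D+D'$, where $D$ consists of the components with $\sigma=1$. The class $K_Y+\tD$ is the pull-back of $\sum Q_l$, which equals $D'$. Hence $D\sim-K_Y$.

The cones $\rho=0$, $u_1=\dots=u_{d-1}=0$ are not subdivided, because their only lattice points with $\sum\nu_l=1$ are their generators. So $Y\setminus D$ contains $(B\setminus P)\times(\CC^*)^{d-1}$, and hence the torus.

Let $t$ be an equation of $D$ at a point $p\in D$. The functions $tx_i$ are regular at $p$, and at least one of them does not vanish there. We have
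\[
t\,dg^{(d)}=\sum_{i<d}t(x_i-x_d)\,d\log x_i+tx_d\,d\log g.
\]
Suppose that this logarithmic form vanishes at $p$. Then the values $(tx_i)(p)$ are all equal, so they are all nonzero. Thus $g=\prod x_i$ has a pole at $p$, and $p$ lies over $P$. But $d\log g$ has nonzero residue along $P$, which is a contradiction. So Lemma~\ref{lem:pencil} applies.

Let $g=(x+y+1)^6/xy^2$. By~\cite[\S2]{Prz22} it extends to a rational elliptic surface $B\to\PP^1$ whose fiber over $0$ has type $\widetilde E_8$ and whose fiber over $\infty$ is an irreducible rational anticanonical curve $P$. The value $432$ is also critical and the Euler characteristic of $B$ is $12$, so $P$ is nodal. The argument above applies \'etale locally, except that two faces of the cone
\[
\rho_1,\rho_2\ge0,\qquad\rho_1+\rho_2\le d\sigma
\]
of the node are identified. Subdivide this cone first, lifting the lattice points of the triangle $\sigma=1$ to the heights $\rho_1^2+\rho_1\rho_2+\rho_2^2$, except for the origin, which gets the height $-3/2$. These heights agree on the identified faces. They give the standard unimodular triangulation with the edge $(1,0),(0,1)$ replaced by the edge $(0,0),(1,1)$. No triangle has two identified vertices. So we can add the $\xi_i$ by Lemma~\ref{lem:chimney} and finish as before.
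\end{proof}

\section{Complete intersections in products of Grassmannians and flag varieties}\label{sec:products}

Here $\bG$ and $X$ are as in Theorem~\ref{thm:B}. The notation for one factor of $\bG$ is used for each factor separately.

\subsection{The polynomial}
For a factor $G(k,n)$ take variables $y_{r,j}$ with $1\le r\le k$, $1\le j\le n-k$. For a factor $Fl(n)$ take variables $y_{r,j}$ with $r,j\ge1$, $r+j\le n$. The \emph{level} of $y_{r,j}$ is $r+j-1$. Let $\vartheta_i$, $1\le i\le n-1$, be the sum of the variables of level $i$. To each generator $H$ of the nef cone of $\bG$ we attach a set of levels $I_H$ and a Laurent polynomial $\Gamma_H$.

For $G(k,n)$ let $\Lambda_{r,j}$ be the sum of $\prod_{u\in\gamma}y_u^{-1}$ over the paths $\gamma$ from $(1,j)$ to $(r,n-k)$ with steps $(1,0)$ and $(0,1)$. For the Pl\"ucker class $H$ put
\[
I_H=\{1,\dots,n-1\},\qquad \Gamma_H=\Lambda_{k,1}.
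\]
For $Fl(n)$ let $\pi_{r,j}=y_{1,j}\cdots y_{r,j}$. For the $j$th Schubert divisor $H$ put
\[
I_H=\{j\},\qquad \Gamma_H=\sum_{r=1}^{n-j}\frac{\pi_{r-1,j+1}}{\pi_{r,j}}.
\]
In both cases $\Gamma_H$ is homogeneous of degree $-1$ in the variables of each level in $I_H$, and of degree $0$ in those of each other level. Also $-K_{\bG}=\sum(|I_H|+1)H$.

Write $L_a=\sum d_{a,H}H$ for $0\le a\le c$. Since $d_{0,H}\ge1$, we can colour the levels by $0,\dots,c$ so that $I_H$ has $d_{a,H}$ levels of each colour $a\ge1$. For $a\ge1$ let $F_a$ be the sum of the variables of colour $a$. Put
\begin{equation}\label{eq:f}
f_X=\sum_{i\text{ of colour }0}\vartheta_i+\sum_H\Gamma_H\prod_{a=1}^cF_a^{d_{a,H}}.
\end{equation}
Let $T$ be the torus of all the variables, and let $T'\subset T$ be obtained by setting one variable of each colour $a\ge1$ equal to $1$. The expression~\eqref{eq:f} has degree $0$ in each such colour, and we regard it as a function on $T'$. This way of eliminating equations follows~\cite{PS15}, and the binomial degeneration below follows~\cite{ILP13,DH16}.

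\begin{proposition}\label{prop:period}
The polynomial $f_X$ is a very weak Landau--Ginzburg model for $X$. The variety $X$ degenerates to the toric variety whose fan polytope is the Newton polytope $\Delta$ of $f_X$.
\end{proposition}

\begin{proof}
Put $m_H=H\cdot\beta$. We claim that
\begin{equation}\label{eq:kappa}
\kappa_\beta(\bG)=\Big[\prod_H\frac{\big(\Gamma_H\prod_{i\in I_H}\vartheta_i\big)^{m_H}}{(m_H!)^{|I_H|+1}}\Big].
\end{equation}
It suffices to treat one factor. For $Fl(n)$ the function $\sum\vartheta_j+\sum q_H\Gamma_H$, written in the coordinates $\pi_{r,j}$, is Givental's potential. So~\eqref{eq:kappa} is his mirror theorem~\cite{Gi97}, see also~\cite[\S5]{BCFKS00}.

For $G(k,n)$ we use the formula conjectured in~\cite[5.2.3]{BCFKS98} and proved in~\cite{MR20}. It reads $\kappa_m=(m!)^{-2}\sum\prod_e1/m_e!$, where the sum is over the nonnegative integral flows $(m_e)$ of value $m$ from $(1,1)$ to $(k,n-k)$ along the edges of the grid. Let $m_u$ be the flow through a vertex $u$. The flow comes from $\prod m_u!/(m!\prod m_e!)$ ordered $m$-tuples of paths, and the coefficient of $\prod y_u^{m_u}$ in $\prod\vartheta_i^m$ is $(m!)^{n-1}/\prod m_u!$. This gives~\eqref{eq:kappa}.

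Expand $e^{tf_X}$ in monomials in the $\vartheta_i$ and $\Gamma_H$. By homogeneity, only the monomials appearing in~\eqref{eq:kappa} have constant terms. Their coefficients show that $[e^{tf_X}]$ is the right hand side of~\eqref{eq:QL}.

Let $M$ be the semigroup of pairs $(L,e)$, where $L=\sum l_HH$ and $e=(e_u)$ is a vector of nonnegative integers, indexed by the variables, such that $\langle e,\epsilon\rangle\ge-l_H$ for each exponent $\epsilon$ of $\Gamma_H$. It is a product of chain polytope semigroups and Gelfand--Tsetlin semigroups. It is normal and is generated in the degrees $H$. The Cox ring of $\bG$ has a flat graded degeneration to $\CC[M]$, see~\cite{FFL17,KM05}.

Let $\mathbf 1_a$ be the indicator vector of the colour $a$. Consider the binomials $\chi^{(L_a,\mathbf 1_a)}-\chi^{(L_a,0)}$, $a\ge1$. Call $e$ \emph{reduced} if it has a zero entry of each colour $a\ge1$. If $(L,e)\in M$ and $e\ge\mathbf 1_a$, then $(L-L_a,e-\mathbf 1_a)\in M$. So the quotient of $\CC[M]$ by the binomials is spanned by the reduced monomials. These are distinct modulo $\mathbf 1_1,\dots,\mathbf 1_c$. Hence the quotient is the ring of the image $\overline M$ of $M$ modulo these vectors.

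Thus the binomials cut out a toric subvariety $X_0$ of codimension $c$ in the degeneration of $\bG$, which is Cohen--Macaulay. Lift them to the degenerating family so that they become the equations of $X$ on one fiber. This gives a flat degeneration of $X$ to $X_0$.

For reduced $e$, the condition $(mL_0,e)\in M$ says exactly that $e-m\mathbf 1_0$ is at least $-m$ on $\Delta$. So the part of $\overline M$ of degree $mL_0$ is the set of lattice points of $m\Delta^\vee$. The union of these parts is generated by the one with $m=1$. Hence $\Delta^\vee$ is a lattice polytope, $\Delta$ is reflexive, and $\Delta$ is the fan polytope of $X_0$.
\end{proof}

\subsection{Chains of flags}
The Newton polytope of $f_X$ may have faces with singular face polynomials, such as $(1+x)(1+y)$. We therefore start from a compactification of $T$ that is not toric. For $Fl(n)$ it is a fiber product of Bott--Samelson varieties, as in~\cite{Br05}. For $G(k,n)$ it is a cyclic version of the brick manifolds of~\cite{Es16}.

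\begin{definition}
A \emph{chain} consists of a bundle $E$ of rank $k$, sections $v_i$, and complete flags $0=V_{0,i}\subset\dots\subset V_{k,i}=E$ such that
\begin{equation}\label{eq:chain}
v_i\in V_{1,i},\qquad V_{r-1,i-1}\subset V_{r,i}.
\end{equation}
In a \emph{cyclic} chain $i\in\ZZ$, $V_{r,i+n}=V_{r,i}$, $v_{i+n}=(-1)^{k-1}v_i$, and the $v_i$ generate $E$. Its \emph{nodes} are $i=1,\dots,n$. In a \emph{linear} chain $k=n$, the flags are indexed by $0\le i\le n$, the sections $v_1,\dots,v_n$ form a basis, and $V_{r,i}=\langle v_{i-r+1},\dots,v_i\rangle$ for $r\le i$. Its nodes are $i=1,\dots,n-1$.
\end{definition}

Put $\mathcal N_{0,i}=\cO$ and $\mathcal N_{r,i}=V_{r,i}/V_{r-1,i-1}$. Let $x_{r,i}\colon\mathcal N_{r-1,i}\to\mathcal N_{r,i}$ be the natural maps. Thus $x_{1,i}=v_i$, and $x_{r+1,i}$ vanishes where $V_{r,i}=V_{r,i-1}$. The image of $v_i$ in $\mathcal N_{r,i}$ is
\[
z_{r,i}=x_{1,i}\cdots x_{r,i}.
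\]
Let $\mathfrak b_i$ be the bundle of endomorphisms preserving $V_{\bullet,i}$, and let $h_i\colon E\to E/V_{k-1,i-1}$ be the projection. Assume that the $x_{r,i}$ are generically nonzero. For a node $i$ define rational functions and a fractional ideal
\[
A_i(b)=\frac{h_i(bv_{i+1})}{h_i(v_i)},\qquad\theta_i=A_i(1),\qquad J_i=\Big(\frac{z_{r,i+1}}{z_{r,i}}\ \Big|\ 1\le r\le k\Big).
\]

\begin{lemma}\label{lem:ideal}
One has $A_i(\mathfrak b_i)=J_i$. For a linear chain, $\cO+J_i$ is generated by $1$ and the $A_i(b)$ with $b\in\mathfrak b_i$, $b(V_{i,i})=0$.
\end{lemma}

\begin{proof}
Let $\alpha_s$ and $\beta_r$ be the coordinates of $v_{i+1}$ and $h_i$ in a frame adapted to $V_{\bullet,i}$. Then $A_i(\mathfrak b_i)$ is generated by the $\beta_r\alpha_s/z_{k,i}$ with $r\le s$. The image of $v_{i+1}$ in $E/V_{r-1,i}$ lies in $\mathcal N_{r,i+1}$, so $(\alpha_r,\dots,\alpha_k)=(z_{r,i+1})$. The restriction of $h_i$ to $V_{r,i}$ factors through $\mathcal N_{r,i}$, so $(\beta_1,\dots,\beta_r)=(z_{k,i}/z_{r,i})$. This gives the first claim. In a linear chain $z_{r,i}$ is a unit for $r\le i$, so the generators with $s\le i$ are regular.
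\end{proof}

For a factor $G(k,n)$ let $Z$ be the scheme of cyclic chains. It is closed in a product of flag bundles over the Grassmannian of quotients $\CC^n\to E$. For a factor $Fl(n)$ let $Z$ be the scheme of pairs of linear chains in $\CC^n$ with a common flag $V_{\bullet,0}$. Here the first chain has $v_i=(-1)^ie_{n+1-i}$ and the second has $v_i=(-1)^ie_i$. Let $D$ be the sum of the divisors of all the $x_{r,i}$, $1\le i\le n$.

\begin{lemma}\label{lem:Z}
The scheme $Z$ is a smooth projective variety, and $D$ is an anticanonical snc divisor.
\end{lemma}

\begin{proof}
Consider the $\PP^1$-bundle of subspaces $V'$ lying between two given ones whose dimensions differ by $2$, with a section $V'=V$. Its relative canonical bundle twisted by the section is $\det V'\otimes\det V^{-1}$.

\emph{Grassmannians.} Let $\mathcal B$ be the variety of flags $V_{\bullet,0},\dots,V_{\bullet,n}$ and spanning vectors $v_1,\dots,v_n$ in $\CC^k$ satisfying~\eqref{eq:chain}. Given $V_{\bullet,i-1}$, one chooses $V_{k-1,i},\dots,V_{1,i},v_i$ in turn. So $\mathcal B$ is open in a tower of $\PP^1$-bundles and line bundles over $Fl(k)$. Each $x_{r,i}$ cuts out a section of one of these bundles, so together they define an snc divisor.

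For $b\in\mathfrak b_i$, moving all the data with indices greater than $i$ by $b$ gives a vector tangent to the stratum. It fixes $V_{\bullet,0}$ and moves $V_{\bullet,n}$ by $b$. The endomorphisms $v_i\otimes\ell\in\mathfrak b_i$, $\ell\in(\CC^k)^*$, span $\mathfrak{gl}_k$. Hence the condition $V_{\bullet,n}=V_{\bullet,0}$ is transversal to all strata. It defines the frame bundle of $E$ over $Z$, so $Z$ is smooth and $D$ is snc.

The log canonical bundle of $\mathcal B$ is $K_{Fl(k)}\otimes\bigotimes_r\det V_{r,n}\otimes\det V_{r,0}^{-1}$. The normal bundle of our locus is $T_{Fl(k)}$. All these identifications are $GL_k$-equivariant, so $K_Z+D\sim0$. On $Z\setminus D$ one has $V_{r,i}=\langle v_{i-r+1},\dots,v_i\rangle$. Thus $Z\setminus D$ is the open subset of the Grassmannian on which any $k$ consecutive $v_i$ are independent. In particular, $Z$ is irreducible.

\emph{Flags.} Let $\mathcal C$ be the variety of linear chains with given $v_i$. Given $V_{\bullet,i}$, one chooses $V_{i,i-1},\dots,V_{n-1,i-1}$ in turn. So $\mathcal C$ is a tower of $\PP^1$-bundles with sections, and its log canonical bundle is $\bigotimes_r\det V_{r,0}$. The stabilizer of the flag $\langle v_1\rangle\subset\langle v_1,v_2\rangle\subset\cdots$ acts on $\mathcal C$ by moving the $V_{r,i}$ with $r>i$, and it preserves the strata.

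For our two chains these stabilizers are opposite Borel subgroups. Hence the two maps to $Fl(n)$ are transversal on each pair of strata. Since $K_{Fl(n)}=\bigotimes_r(\det V_{r,0})^2$, we get $K_Z+D\sim0$. Finally, $Z\setminus D$ is the irreducible variety of flags opposite to both coordinate flags.
\end{proof}

The functions $\theta_i$ on $Z\setminus D$ are the summands of Rietsch's superpotential, cf.~\cite{Ri08,MR20}. We need the following chart.

\begin{lemma}\label{lem:chart}
There is an open embedding $T\subset Z\setminus D$ with the following property. For $G(k,n)$ one has $\theta_i=\vartheta_i$ for $i<n$, and $\theta_n=\Gamma_H$. For $Fl(n)$ the first chain has $\theta_i=\vartheta_{n-i}$, and the second has $\theta_i=\Gamma_H$, where $I_H=\{i\}$.
\end{lemma}

\begin{proof}
Given a matrix, write $|j_1\dots j_r|$ for its minor in the top $r$ rows and the listed columns. Put $p_{r,j}=|j\dots j+r-1|$ and $p_{0,j}=1$. For $i=j+r-1$, the three-term Pl\"ucker relation gives
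\begin{equation}\label{eq:plucker}
\frac{|j\dots i-1,\,i+1|}{|j\dots i|}-\frac{|j+1\dots i-1,\,i+1|}{|j+1\dots i|}=\frac{p_{r-1,j}\,p_{r,j+1}}{p_{r,j}\,p_{r-1,j+1}},
\end{equation}
where the second term is absent for $r=1$. We choose the chart so that the right hand side is $y_{r,j}$.

For $G(k,n)$ consider the matrices $(v_1,\dots,v_n)$ ending with the identity block. Their entries are recovered one by one from the $p_{r,j}$, $j\le n-k$. So the locus where these minors are nonzero is a torus with them as coordinates, and it lies in $Z\setminus D$. Take the entries $(-1)^{r-1}\Lambda_{r,j}$. By the Lindstr\"om--Gessel--Viennot lemma,
\[
p_{r,j}=\prod_{s\le r,\ l\ge j}y_{s,l}^{-1},
\]
because there is a unique family of disjoint paths and it fills this rectangle. So the $y_{r,j}$ are coordinates on the torus, and they equal the right hand side of~\eqref{eq:plucker}. For $i<n$ the function $\theta_i$ is the first ratio in~\eqref{eq:plucker} with $r=\min(i,k)$. For $i>n-k$ that ratio vanishes at $r=i-n+k$. Summing~\eqref{eq:plucker} gives $\theta_i=\vartheta_i$. The function $\theta_n$ is the last coordinate of $(-1)^{k-1}v_1$, which is $\Lambda_{k,1}$.

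For $Fl(n)$ let $V_{r,0}$ be spanned by the top $r$ rows of an upper unitriangular matrix. The locus where all the $p_{r,j}$ are nonzero is again a torus, with coordinates $\pi_{r,j}=p_{r,j+1}/p_{r,j}$. The first chain has $\theta_{n-j}=|1\dots j-1,\,j+1|/|1\dots j|$, and the second has $\theta_j=|j,\,j+2\dots n|/|j+1\dots n|$. It remains to sum~\eqref{eq:plucker}, with the order of the columns reversed in the second case.
\end{proof}

From now on $(Z,D)$ is the product of these pairs over all the factors of $\bG$. A node with $\theta_i=\vartheta_j$ gets the colour $a(i)$ of the level $j$, and a node with $\theta_i=\Gamma_H$ gets the colour $0$. For $0\le a\le c$ let $F_a$ be the sum of the $\theta_i$ over the nodes of colour $a$. For $a\ge1$ this agrees with the earlier notation.

\subsection{A unimodular subdivision}
Let $\Sigma$ be the cone complex of $(Z,D)$. For $\zeta\in\Sigma$ let $\zeta_{r,i}$ be the order of $z_{r,i}$, and put $\zeta_{0,i}=0$. Each cone is given by the inequalities $\zeta_{r-1,i}\le\zeta_{r,i}$, some of which are equalities. Put
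\[
\sigma_a(\zeta)=\max\{\zeta_{r,i}-\zeta_{r,i+1}\mid a(i)=a,\ 0\le r\le k\}.
\]

\begin{proposition}\label{prop:fan}
There is a projective unimodular subdivision of $\Sigma$ such that all the $\sigma_a$ are linear on its cones and $\sum_a\sigma_a=1$ on each primitive ray generator.
\end{proposition}

\begin{proof}
For each chain define \emph{marks} $m_i$ and points $\gamma_{r,i}$ on a real line by
\[
m_1=0,\qquad m_{i+1}=m_i+\sigma_{a(i)},\qquad\gamma_{r,i}=m_i+\zeta_{r,i}.
\]
Then $\gamma_{r,i}$ is nondecreasing in both $r$ and $i$. In a linear chain $\gamma_{r,i}\le\gamma_{r,n}=m_n$. In a cyclic chain $x_{r,1},\dots,x_{r,n}$ have no common zero. Indeed, at such a point $V_{r-1,i}$ would not depend on $i$ and would contain all the $v_i$. Hence $\gamma_{r,i}\le\gamma_{r-1,i+n}$, and so $\gamma_{r,i}\le m_{i+kn}$.

Let $1\le i\le n$. Let $j$ run over $i\le j<n$ in the linear case and over $i\le j<i+kn$ in the cyclic case. Denote by $o_{r,i,j}$ the length of $[m_j,m_{j+1}]\cap(-\infty,\gamma_{r,i}]$, and give it the colour $a(j)$. Then
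\begin{equation}\label{eq:sum}
\zeta_{r,i}=\sum_jo_{r,i,j}.
\end{equation}
Subdivide $\Sigma$ first by $\sum\sigma_a$, then by $\sum|\gamma_{r,i}-m_j|$, and then by $\sum|o-o'|$. The last sum is over the pairs of the same colour, taken from all the chains. The subdivision is projective. Each of its cones is a face of a cone $\tau$ that is cut out in a cone of $\Sigma$ by
\begin{itemize}
\item[(i)] an equality $\gamma_{r,i}=\gamma_{r,i+1}$ with $a(i)=a$, for each colour $a$;
\item[(ii)] a weak inequality between $\gamma_{r,i}$ and $m_j$, for each $(r,i,j)$;
\item[(iii)] a weak inequality between $o$ and $o'$, for each pair of the same colour.
\end{itemize}

Let $\zeta\in\tau$ be a lattice point. Give an integer $q\in[m_j,m_{j+1})$ the label $(a(j),q-m_j)$. Fix a label $\ell=(a,s)$ with $0\le s<\sigma_a$. On each line let $\phi\colon\ZZ\to\ZZ$ be the function with $\phi(0)=0$ such that $\phi(q+1)-\phi(q)$ is $1$ if $q$ has the label $\ell$ and is $0$ otherwise. Put $\zeta^\ell_{r,i}=\phi(\gamma_{r,i})-\phi(m_i)$. Clearly $\zeta=\sum_\ell\zeta^\ell$.

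Since $\phi$ is nondecreasing, $\zeta^\ell$ lies in the same cone of $\Sigma$. Moreover,
\[
\zeta^\ell_{r,i}-\zeta^\ell_{r,i+1}=\delta_{a,a(i)}-\big(\phi(\gamma_{r,i+1})-\phi(\gamma_{r,i})\big).
\]
By (i) this gives $\sigma_b(\zeta^\ell)=\delta_{ab}$. So the marks and points of $\zeta^\ell$ are $\phi(m_i)$ and $\phi(\gamma_{r,i})$. The value $o(\zeta^\ell)$ is $1$ if $o$ has colour $a$ and $o(\zeta)>s$, and is $0$ otherwise. Therefore $\zeta^\ell$ satisfies (i)--(iii).

Thus the lattice points of $\tau$ are generated by those with $\sum\sigma_a=1$. By~\eqref{eq:sum}, the linear map $\zeta\mapsto(\sigma,o)$ is injective on $\tau$. It sends each generator to a nonzero vector of zeros and ones supported in a single colour. By (iii), the supports in one colour are nested. So the generators are linearly independent, and $\tau$ is unimodular.
\end{proof}

Let $(\tZ,\tD)$ be the resulting smooth projective pair. Write $\tD=D_0+\dots+D_c$, where $D_a$ consists of the components with $\sigma_a=1$. Then
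\begin{equation}\label{eq:Da}
K_{\tZ}+\tD\sim0,\qquad\cO(D_a)=\cO+\sum_{a(i)=a}J_i\cO_{\tZ}.
\end{equation}
By Lemma~\ref{lem:ideal}, $F_a$ is a section of $\cO(D_a)$. Let $t_a$ be a local equation of $D_a$. Define $Y\subset\tZ$ by the equations $t_a(F_a-1)=0$, $1\le a\le c$.

\subsection{Transversality}

\begin{proposition}\label{prop:trans}
Let $p\in Y$, and let $\mu_0,\dots,\mu_c\in\CC$ satisfy $\mu_0t_0(p)=0$. If $\sum\mu_at_a\,dF_a$ vanishes in $\Omega^1(\log\tD)|_p$, then all the $\mu_a$ are zero.
\end{proposition}

\begin{proof}
For a node $i$ put $u_i=\mu_{a(i)}t_{a(i)}$. The bundle $\Omega^1(\log\tD)$ is a direct sum over the factors. So $\sum u_i\,d\theta_i$ vanishes at $p$ for each factor separately. We prove two claims for each factor.
\begin{itemize}
\item[(a)] All the $u_i\theta_i$ vanish at $p$.
\item[(b)] If all the $u_i$ vanish at $p$, then so do all the ideals $u_iJ_i$.
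\end{itemize}

\emph{Grassmannians.} Take local sections $b_i\in\mathfrak b_i$ with $b_1+\dots+b_n=0$, and put $B_i=b_1+\dots+b_i$. Move the triple $(V_{\bullet,i},V_{\bullet,i+1},v_{i+1})$ by $B_i$. These motions agree, because $B_i-B_{i-1}$ preserves $V_{\bullet,i}$. They define a vector field $\partial$ tangent to $D$. The function $\theta_i$ is an invariant of $(V_{k-1,i-1},v_i,v_{i+1})$ and is linear in $v_{i+1}$. The first two entries move by $B_{i-1}$ and the last by $B_{i-1}+b_i$. Hence $\partial\theta_i=A_i(b_i)$.

The sum map $\bigoplus\mathfrak b_i\to\mathrm{End}(E)$ is surjective, and we have just seen that $\sum u_iA_i$ vanishes on its kernel at $p$. So there is $\xi\in\mathrm{End}(E_p)$ with
\[
(u_iA_i(b))(p)=\tr(\xi b)\qquad\text{for all }i\text{ and all }b\in\mathfrak b_i.
\]
For $b=v_i\otimes\ell$ one has $A_i(b)=\ell(v_{i+1})$. Therefore
\[
\xi v_i=u_i(p)\,v_{i+1}.
\]
The node $n$ has colour $0$, so $u_n(p)=0$. Since the $v_i$ span $E_p$, the operator $\xi$ is nilpotent. Taking $b=1$ gives (a). If all the $u_i(p)$ vanish, then $\xi=0$, and Lemma~\ref{lem:ideal} gives (b).

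\emph{Flags.} Here $Z$ is a transversal fiber product over $Fl(n)$. So there is a cotangent vector $\xi$ to $Fl(n)$ such that $\sum u_i\,d\theta_i$, taken over the first chain, is the pull-back of $\xi$ to $\mathcal C$, and taken over the second chain is the pull-back of $-\xi$. We regard $\xi$ as a nilpotent matrix.

Let $b=(b_{lm})$ be upper triangular in the basis $v_i$ of one of the chains. Its action on $\mathcal C$ changes $\theta_i$ by
\[
(b_{ii}-b_{i+1,i+1})\theta_i-b_{i,i+1}.
\]
All the nodes of the second chain have colour $0$. Taking strictly triangular $b$ for this chain, we see that $\xi$ is triangular. Being nilpotent, it has zero diagonal. Now diagonal $b$ give (a) for both chains.

If all the $u_i(p)$ vanish, then $\xi$ is both upper and lower triangular, so $\xi=0$. Take $b\in\mathfrak b_i$ with $b(V_{i,i})=0$, and move the flags with indices less than $i$ by $-b$. This logarithmic vector field on $\mathcal C$ changes $\theta_i$ by $A_i(b)$ and preserves the other $\theta_j$. So $u_iA_i(b)$ vanishes at $p$, and Lemma~\ref{lem:ideal} gives (b).

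\emph{Conclusion.} Sum (a) over the nodes of a colour $a\ge1$. Since $p\in Y$, we get $\mu_at_a(p)=\mu_a(t_aF_a)(p)=0$. So all the $u_i$ vanish at $p$. By (b) and~\eqref{eq:Da}, the ideal $\mu_at_a\cO(D_a)=\mu_a\cO$ vanishes at $p$ for every $a$.
\end{proof}

\subsection{Embedding the torus}
Put $s_0=1$. Define an isomorphism $\psi\colon T'\times(\CC^*)^c\to T$ by dividing each variable of colour $a$ by $s_a$.

\begin{lemma}\label{lem:embed}
The map $\psi$ extends to an open embedding $T'\times\Aff^c\to\tZ$ with $\psi^*D_a=\ddiv(s_a)$ for $0\le a\le c$.
\end{lemma}

\begin{proof}
We first show that $\psi$ extends to a morphism to $Z$, and that
\begin{equation}\label{eq:z}
\psi^*z_{r,i}=(\text{unit})\cdot\prod_{i\le l<j(r,i)}s_{a(l)},\qquad1\le i\le n.
\end{equation}
Here $j(r,i)=\max(i,\,n-k+\min(r,i))$ for a cyclic chain, and $j(r,i)=\max(i,r)$ for a linear one. Let $\tau_l$ be the product of the $s_a$ over the colours $a$ of the levels $1,\dots,l-1$. By~\eqref{eq:plucker}, $\psi$ divides the $l$th column of the matrix of Lemma~\ref{lem:chart} by $\tau_l$.

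For $G(k,n)$, multiply also the $r$th row by $\tau_{n-k+r}$. Then the matrix is polynomial in $s$ and still ends with the identity block. Consider the coordinate of $v_{i-r+1}\wedge\dots\wedge v_i$ in the rows
\[
\begin{cases}
[1,i]\cup[k-r+i+1,k]&\text{if }i<r,\\
[1,r]&\text{if }r\le i\le n-k+r,\\
[i-n+k-r+1,\,i-n+k]&\text{if }i>n-k+r.
\end{cases}
\]
It is a unit on $T'$ times a monomial in $s$. These rows are termwise the smallest among those that give a nonzero minor, so this coordinate divides all the others. Hence $V_{r,i}$ extends. The row set for $(r,i)$ is that for $(r-1,i-1)$ with the row $j(r,i)-n+k$ added. So $z_{r,i}$ is a unit times $\tau_{j(r,i)}/\tau_i$, which is~\eqref{eq:z}.

For $Fl(n)$ and $r\ge i$, the space $V_{r,i}$ is spanned by $v_1,\dots,v_i$ and the top $r-i$ rows. Its Pl\"ucker coordinates are the top minors in the columns $[1,n-i]$ for the first chain, and in the columns $[i+1,n]$ for the second. The minor in the last $r-i$ of these columns is a unit times a Laurent monomial in $s$, and it divides the others. Hence $V_{r,i}$ extends. Comparing $(r,i)$ with $(r-1,i-1)$, we see that $z_{r,i}$ is a unit times $\tau_{n-i+1}/\tau_{n-r+1}$ for the first chain, and a unit for the second. This is~\eqref{eq:z}.

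Let $\eta\in\RR_{\ge0}^c$, put $\eta_0=0$, and let $\zeta\in\Sigma$ be the image of $\eta$. The index $j(r,i)$ is nondecreasing in $i$. So for $i<n$ we have $\zeta_{r,i}-\zeta_{r,i+1}\le\eta_{a(i)}$, with equality if $j(r,i)=j(r,i+1)$. The latter holds for $r=\min(i,k)$ in a cyclic chain and for $r=n$ in a linear one. Also $\zeta_{r,n}=0$. Therefore $\sigma_a(\zeta)=\eta_a$ and $\gamma_{r,i}=m_{j(r,i)}$.

Each $o_{r,i,j}$ is thus identically $0$ or identically $\sigma_{a(j)}$ on the image of $\RR^c_{\ge0}$. So this image lies in one cone of our subdivision. Hence $\psi$ lifts to $\tZ$, and $\psi^*D_a=\ddiv(s_a)$.

The volume form with divisor $-\tD$ is logarithmic, so its restriction to $T$ is invariant. Its pull-back therefore has divisor $-\sum\ddiv(s_a)=-\psi^*\tD$. So $\psi$ is \'etale. Being birational, it is an open embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
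At a point of $Y$ the differential of $t_a(F_a-1)$ equals $t_a\,dF_a$ as a logarithmic form. By Proposition~\ref{prop:trans} with $\mu_0=0$, the scheme $Y$ is smooth of codimension $c$ and $\tD|_Y$ is snc. By adjunction and~\eqref{eq:Da}, $D_0|_Y\sim-K_Y$. At points of $D_0$ the proposition allows any $\mu_0$. So near $D_0$ the zero divisor of $t_0F_0$ on $Y$ forms an snc divisor together with $D_0|_Y$.

In the chart of Lemma~\ref{lem:embed}, $Y$ is the graph $s_a=F_a|_{T'}$, $a\ge1$. Hence $T'$ is open in $Y\setminus D_0$, and $F_0$ restricts to $f_X$ on it. Apply Lemma~\ref{lem:pencil} to $F_0$ on the component of $Y$ containing $T'$. This gives a tame compactification of $f_X$. The rest is Proposition~\ref{prop:period}.
\end{proof}

\section{Fano varieties of Picard rank 1}\label{sec:rank1}

\begin{lemma}\label{lem:adm}
The polynomials $g$ in rows $2$--$7$ of Table~\ref{table} are admissible.
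\end{lemma}

\begin{proof}
\emph{Rows 2 and 3.} Here $g=(1+s)^{2e}/x_1\cdots x_e$, where $s=\sum x_i$ and $e=2,3$. In $\PP^e$ with coordinates $(y_1:\dots:y_e:t)$ put $S=\sum y_i$. The hyperplanes $y_i=0$, $t=0$ and $t=4S$ are in general position. Blow up the intersection of the last two, and take the double cover branched along their strict transforms. We get the smooth variety
\[
B=\{S(1+s)^2=ts\}\subset\PP^e\times\PP^1,
\]
on which the preimage of the hyperplanes has snc support. The map $x\mapsto(x_1:\dots:x_e:(1+s)^2;\,s)$ embeds the torus, with inverse $x_i=y_is/S$. We have $g=t^e/y_1\cdots y_e$, and the divisor $y_1\cdots y_e=0$ is anticanonical by adjunction.

In the other rows we start from a variety on which the polar divisor of $g$ is reduced and anticanonical. Suppose that we blow up a smooth center of codimension $\gamma$ lying in $\alpha$ polar components and $\beta$ simple zero components, all smooth along it. This property of the polar divisor is kept if
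\begin{equation}\label{eq:types}
\alpha=\gamma,\ \ \beta=\alpha-1\qquad\text{or}\qquad\alpha=\gamma-1,\ \ \beta\ge\alpha.
\end{equation}
Such a center does not meet the torus. We call $(\gamma,\alpha,\beta)$ its type.

\emph{Rows 4--6.} In row 4 we may drop the admissible factor $(z+1)^2/z$. Then the zeros and poles of $g$ form a hyperplane arrangement in $\PP^2$ or $\PP^3$, with $t=0$ at infinity. It becomes snc after blowing up its irreducible flats in order of increasing dimension~\cite{DCP95}. We list these flats.

In row 4 they are $x=t=0$, of type $(2,2,1)$, and $y=x+t=0$, of type $(2,1,2)$, up to exchanging $x$ and $y$. In row 6, up to permuting $x,y,z$, they are
\[
x=t=0,\qquad x=y=t=0,\qquad y=z=x+t=0,
\]
of types $(2,2,1)$, $(3,3,2)$ and $(3,2,2)$.

In row 5 write $y,z,t,x$ as the consecutive differences of five coordinates numbered $0,\dots,4$. The arrangement is graphic, with polar edges $01,12,23,34$ and zero edges $02,13,14,04$. Its irreducible flats are given by the following $2$-connected induced subgraphs.
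\[
\begin{array}{c|ccccc}
\text{vertices}&012,\ 123&014,\ 134&0123,\ 1234&0124,\ 0134&0234\\ \hline
\text{type}&(2,2,1)&(2,1,2)&(3,3,2)&(3,2,3)&(3,2,2)
\end{array}
\]
All these types satisfy~\eqref{eq:types}.

\emph{Row 7.} In $(\PP^1)^3$ blow up the points $(0,0,0)$ and $(\infty,\infty,\infty)$, and then the three invariant curves through the second point. On this toric variety $g$ has a simple pole along each boundary divisor. Its zeros are
\[
Q_1=\{x+y+z=0\},\qquad Q_2=\{(1+x)(1+y)(1+z)=1\},
\]
and neither contains a torus orbit. In the torus they are smooth and transversal, since a tangency would force $x=y=z=0$. On the orbit $x=0$ they cut the disjoint smooth curves $y+z=0$ and $y+z+yz=0$, and they miss the orbit $x=y=0$.

Consider an orbit on which some variables are infinite. There $Q_1$ is given by a sum of infinite variables, and $Q_2$ by the product of $1+v$ over the finite nonzero variables $v$. So normal crossings fail only in the following two places.

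The first is the line in the exceptional plane over $(0,0,0)$ that lies in both $Q_1$ and $Q_2$. It has type $(2,1,2)$, and we blow it up. Put $(x,y,z)=(e,ey',ez')$ and $1+y'+z'=es$. The new exceptional divisor, $Q_1$ and $Q_2$ become
\[
e=0,\qquad s=0,\qquad s+(y'+z'+y'z')+ey'z'=0.
\]
On $e=0$ the bracket equals $-(1+y'+y'^2)$. Its zeros are simple and avoid the other boundary divisors, so the divisor is now snc here.

The second is the point $(\infty,-1,-1)$ and its permutations. In local coordinates there, the polar divisor is $w=0$ and $Q_2$ is $w=uv$. Blow up the curve $x=\infty$, $y=-1$ and its two cyclic permutations. These curves are disjoint, miss $Q_1$, and have type $(2,1,1)$. In the chart $w=uw'$ the three divisors become $u=0$, $w'=0$ and $w'=v$, which is snc. Away from the three points the centers are strata of an snc divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
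For $N=3$ the first assertion is the main theorem of~\cite{Prz13}. Let $N\ge4$. We use the classification of Kobayashi--Ochiai, Fujita and Mukai, see~\cite{IP99,Mu89,Me99}. It says that $X$ is deformation equivalent either to a complete intersection in a projective space, in $G(2,5)$ or in $G(2,6)$, or to a variety from Table~\ref{table}. The first case is covered by Theorem~\ref{thm:B}. In the second, $g^{(d)}$ has a tame compactification by Proposition~\ref{prop:raise} and Lemma~\ref{lem:adm}. It remains to compare~\eqref{eq:raiseperiod} with $G_X$.

In rows 1--3, $X$ is a hypersurface of some degree $b$ in a weighted projective space with weights $w_j$. By~\cite{Prz07}, $\kappa_m(X)=(bm)!/\prod(w_jm)!$. This equals $[g^m]/(m!)^d$.

In row 4, a hyperplane section of $X$ deforms to a quadric section of $G(2,5)$. Applying~\eqref{eq:QL} to both gives $m!\,\kappa_m(X)=(2m)!\,\kappa_m(G(2,5))$. For $G(2,5)$ put $x=y_{1,2}/y_{2,1}$ and $y=y_{2,2}/y_{1,3}$. Then
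\[
\Gamma_H\vartheta_1\cdots\vartheta_4=\frac{(x+1)(y+1)(x+y+1)}{xy}.
\]
So~\eqref{eq:kappa} gives $(m!)^4\kappa_m(X)=[g^m]$.

Let $\bG$ be $OG(5,10)$, $LG(3,6)$ or $G_2/P$. Let $r$ be its index, and put $a_m=(m!)^r\kappa_m(\bG)$. By~\cite{Prz13}, the polynomial $g$ in row 5, 6 or 7 is a very weak model for the threefold linear section of $\bG$. So~\eqref{eq:QL} gives $a_m=[(g+\alpha)^m]$ for some $\alpha\in\CC$.

The number $a_1$ is the degree of the variety of lines through a point of $\bG$, embedded in the projectivized tangent space. This variety is $G(2,5)$, the Veronese surface or the twisted cubic, respectively~\cite{LM03}. So $a_1$ is $5$, $4$ or $3$. These are the constant terms of the three polynomials $g$, and hence $\alpha=0$.

Now let $X\subset\bG$ be any smooth Fano complete intersection of degrees $d_1,\dots,d_c$, and put $d=r-\sum d_a$. Consider
\[
\hat g=g\cdot\prod_{a=1}^c\frac{(1+x_{a,1}+\dots+x_{a,d_a-1})^{d_a}}{x_{a,1}\cdots x_{a,d_a-1}}.
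\]
Each new factor is admissible on $\PP^{d_a-1}$, so $\hat g^{(d)}$ has a tame compactification. We have $[\hat g^m]=a_m\prod(d_am)!/(m!)^{d_a}$. By~\eqref{eq:QL} and~\eqref{eq:raiseperiod}, $\hat g^{(d)}$ is a very weak model for $X$. This proves the last assertion of the theorem, and the case $d_a=1$ gives rows 5--7.
\end{proof}

\section{Properties, examples, problems}\label{sec:problems}

For $c=0$ the compactification in Theorem~\ref{thm:B} contains all of $Z\setminus D$. By~\cite{MR20}, for a Grassmannian this open set contains the torus of Eguchi, Hori and Xiong.

\begin{corollary}
The Eguchi--Hori--Xiong polynomial for $G(k,n)$ and Givental's polynomial for $Fl(n)$ are weak Landau--Ginzburg models with tame compactifications.
\end{corollary}

\begin{example}
For a projective space, \eqref{eq:f} is the Hori--Vafa polynomial. For the threefold $X_{14}\subset G(2,6)$ it becomes, after a monomial change of variables,
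\[
(1+x)(1+y)(1+z)\Big(1+\frac1x+\frac1{xy}+\frac1{xyz}\Big).
\]
Its constant terms series begins with $1+4t+48t^2$, as in~\cite[\S3.4]{Prz13}.
\end{example}

Our proof needs a model on which the ideals $J_i$ are generated by ratios $z_{r,i+1}/z_{r,i}$. We have not found one for general partial flag varieties or for other Lie types.

\begin{problem}
Does Theorem~\ref{thm:B} hold for every rational homogeneous space?
\end{problem}

We also do not prove the toric condition for the polynomials of Theorem~\ref{thm:A} that lie outside Theorem~\ref{thm:B}.

\begin{problem}
Are the models in rows $4$--$7$ of Table~\ref{table} toric?
\end{problem}

\begin{thebibliography}{BCFKS00}
\small

\bibitem[BCFKS98]{BCFKS98} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, D.~van Straten, \emph{Conifold transitions and mirror symmetry for Calabi--Yau complete intersections in Grassmannians}, Nuclear Phys. B 514 (1998).

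\bibitem[BCFKS00]{BCFKS00} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. 184 (2000).

\bibitem[Br05]{Br05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.

\bibitem[CCGK16]{CCGK16} T.~Coates, A.~Corti, S.~Galkin, A.~Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).

\bibitem[CG07]{CG07} T.~Coates, A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem[DCP95]{DCP95} C.~De Concini, C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem[DH16]{DH16} C.~Doran, A.~Harder, \emph{Toric degenerations and the Laurent polynomials related to Givental's Landau--Ginzburg models}, arXiv:1502.02079.

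\bibitem[Es16]{Es16} L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, arXiv:1404.4671.

\bibitem[FFL17]{FFL17} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups 22 (2017).

\bibitem[Gi97]{Gi97} A.~Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).

\bibitem[HPPS21]{HPPS21} C.~Haase, A.~Paffenholz, L.~Piechnik, F.~Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem[ILP13]{ILP13} N.~Ilten, J.~Lewis, V.~Przyjalkowski, \emph{Toric degenerations of Fano threefolds giving weak Landau--Ginzburg models}, J. Algebra 374 (2013).

\bibitem[IP99]{IP99} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

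\bibitem[KKP17]{KKP17} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models}, J. Differential Geom. 105 (2017).

\bibitem[KKMS73]{KKMS73} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KM05]{KM05} M.~Kogan, E.~Miller, \emph{Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes}, Adv. Math. 193 (2005).

\bibitem[LM03]{LM03} J.~Landsberg, L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).

\bibitem[MR20]{MR20} B.~Marsh, K.~Rietsch, \emph{The $B$-model connection and mirror symmetry for Grassmannians}, Adv. Math. 366 (2020), arXiv:1307.1085.

\bibitem[Me99]{Me99} M.~Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999).

\bibitem[Mu89]{Mu89} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Natl. Acad. Sci. USA 86 (1989).

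\bibitem[Ov26]{Ov26} M.~Ovcharenko, \emph{On Arithmetic Mirror Symmetry for smooth Fano fourfolds}, arXiv:2604.26592.

\bibitem[Prz07]{Prz07} V.~Przyjalkowski, \emph{Quantum cohomology of smooth complete intersections in weighted projective spaces and in singular toric varieties}, Sb. Math. 198 (2007).

\bibitem[Prz13]{Prz13} V.~Przyjalkowski, \emph{Weak Landau--Ginzburg models for smooth Fano threefolds}, Izv. Math. 77 (2013), arXiv:0902.4668.

\bibitem[Prz17]{Prz17} V.~Przyjalkowski, \emph{Calabi--Yau compactifications of toric Landau--Ginzburg models for smooth Fano threefolds}, arXiv:1609.09740.

\bibitem[Prz18]{Prz18} V.~Przyjalkowski, \emph{On Calabi--Yau compactifications of toric Landau--Ginzburg models for Fano complete intersections}, arXiv:1701.08532.

\bibitem[Prz22]{Prz22} V.~Przyjalkowski, \emph{On singular log Calabi--Yau compactifications of Landau--Ginzburg models}, arXiv:2102.01388.

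\bibitem[PS15]{PS15} V.~Przyjalkowski, C.~Shramov, \emph{Laurent phenomenon for Landau--Ginzburg models of complete intersections in Grassmannians}, arXiv:1503.05525.

\bibitem[PS26]{PS26} V.~Przyjalkowski, C.~Shramov, \emph{Existence of weak Landau--Ginzburg models for weighted complete intersections}, arXiv:2610.38727.

\bibitem[Ri08]{Ri08} K.~Rietsch, \emph{A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\end{thebibliography}

\end{document}
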